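\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\ve{\varepsilon}
\def\lap{\triangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}

\title[Uniformization for noncommutative surfaces]{Modular curvature and uniformization\\ for noncommutative surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

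\begin{abstract}
We show that the Connes--Moscovici formula for the conformal anomaly, found for the noncommutative two-torus, holds for every regular two-dimensional spectral triple with a heat expansion. The proof uses no symbol calculus. It identifies the anomaly with the total Dirichlet energy of the Fermi--Dirac functions of the dilaton. From this we derive a uniformization theorem. Under Sobolev hypotheses and below a curvature threshold, the log-determinant functional is proper if and only if the curvature of every nontrivial projection is less than half its energy, and it then has a bounded minimizer. The theorem applies to all nonnegative Laplace type operators on projective modules over irrational two-tori, and to those of nonpositive total curvature on vector bundles over closed surfaces. In these cases the minimizer is smooth and has constant modular curvature. We also identify the skew term of Connes and Moscovici as a Chern density.
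\end{abstract}

\maketitle

\section*{Introduction}

Every conformal class on a closed surface contains a metric of constant curvature. Osgood, Phillips and Sarnak \cite{OPS} gave this theorem a spectral form: that metric maximizes the determinant of the Laplacian at fixed area. In this form the statement makes sense for a noncommutative space. Such a space is given by an algebra $\cA$ acting on a Hilbert space, together with a nonnegative operator $L$, typically one half of the square of a Dirac operator. Its conformal class consists of the operators
$$
\lap_h=e^{h/2}Le^{h/2},\qquad h=h^*\in\cA ,
$$
and curvature is read from the values at the origin of their zeta functions.

\medskip

For the flat noncommutative two-torus this theory was developed by Connes and Tretkoff \cite{CT} and by Connes and Moscovici \cite{CM}; see also \cite{FK}. In \cite{CM} the determinant is expressed through a generating function of the Bernoulli numbers, and the flat metric is shown to be its extremum. Lesch and Moscovici \cite{LM} extended these results to Heisenberg modules with connections of constant curvature. Local curvature formulas were obtained by Liu \cite{Li} for toric noncommutative manifolds, and by Iochum and Masson \cite{IM} for matrix-valued Weyl factors on ordinary manifolds.

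Two questions remain. First, each of these computations depends on a symbol calculus special to the example, although \cite[Remark 5.4]{CM} points to a theory for general spectral triples of dimension two. Second, the extremal theorems of \cite{CM,LM} start from an operator whose curvature is already constant. They do not say whether a given conformal class contains such an operator, which is the uniformization problem itself. This paper treats both questions.

\medskip

Write $\tau$ and $\rho$ for the area and curvature functionals of $L$, that is, $4\pi$ times the coefficients of $t^{-1}$ and $t^0$ in $\Tr(ae^{-tL})$. The commutators with $L^{1/2}$ define a Dirichlet form $\cE$ on $\cA$. With the Fermi--Dirac function $f(x)=(1+e^{-x})^{-1}$, put
$$
Q(h)=\int_{\R}\cE\big(f(h-u)\big)\,du .
$$
Our first result, Theorem \ref{anomaly}, is the formula
$$
\log\Det{}'\lap_h=\log\Det{}'L+\log\det\big(Pe^{-h}P\big)
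+\frac1{4\pi}\Big(\rho(h)-\frac12Q(h)\Big),
$$
where $P$ projects onto $\Ker L$ and the finite determinant is taken on that space. Only two bounded commutators and a heat expansion for $L$ are needed. The Bernoulli function of \cite{CM} comes from the elementary integral
$$
\int_\R\big(f(s-u)-f(-u)\big)^2du=s\coth(s/2)-2 .
$$

\medskip

The elements $f(h-u)$ are smoothed spectral projections of $h$. So the behavior of the determinant at infinity is governed by projections of finite energy. We call the geometry \emph{stable} if
$$
\rho(q)<\tfrac12\,\cE(q)\qquad\text{for every projection $q\ne0,1$ of finite energy.}
$$
Our main result, Theorem \ref{main}, states that stability is equivalent to properness of the scale invariant log-determinant functional. It is also equivalent to the existence of a minimizer for the given curvature and for all nearby ones. The theorem holds when the total curvature is below a threshold set by a Sobolev constant, and we show that on an irrational torus there is no threshold. On irrational tori and on ordinary surfaces the minimizers are smooth and have constant modular curvature (Corollary \ref{unif}).

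A connected commutative surface has no nontrivial projection of finite energy, so stability is invisible in the classical theorem. For noncommutative algebras it is a real restriction. For Dolbeault Laplacians in degree zero it implies slope stability. It fails for $2\times2$ matrices over the round sphere, where the determinant is unbounded at fixed area.

The same functions explain the skew term in the curvature on $(0,1)$-forms, whose meaning was left as a question in \cite{CM}. It is the integral over $u$ of the Chern density of $f(h-u)$ (Proposition \ref{skew}).

\medskip

Several ideas are borrowed. Reading a determinant from a large mass expansion goes back at least to \cite{BFK}, and Proposition \ref{defect} is an abstract form of the first Wigner--Kirkwood correction. The passage from derivations to Dirichlet forms follows \cite{CS}. The link between properness and weakly differentiable projections is modeled on the theory of Hermitian--Einstein metrics \cite{UY,Si}. The smoothness proof uses the flow interchange argument of \cite{MMS}.

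We do not prove uniqueness unless the background curvature is constant and nonpositive. We do not exclude non-minimizing metrics of constant curvature in the unstable case. Smoothness is proved only for the two classes of \S\ref{examples}. Backgrounds with a general operator-valued principal symbol lie outside our hypotheses.

\tableofcontents

\section{Spectral triples of dimension two}

Throughout, $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Spectral data}

Let $\cA$ be a unital Fr\'echet $*$-algebra, continuously embedded in the bounded operators on a Hilbert space $\cH$ and stable under holomorphic functional calculus. Let $L\ge0$ be self-adjoint, with $e^{-tL}$ of trace class for $t>0$. Put $\Lambda=L^{1/2}$ and $\delta(a)=[\Lambda,a]$.

\begin{defn}\label{geom}
We call $(\cA,\cH,L)$ a \emph{two-dimensional geometry} if the following hold.
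\begin{enumerate}
\item For $a\in\cA$, the operators $a$ and $\delta(a)$ preserve the domain of $\Lambda$, and $\delta(a)$, $\delta^2(a)$ are bounded.
\item Let $\cB$ be the algebra generated by $\cA$ and $\delta(\cA)$. There are $\eta\in(0,\frac12]$ and linear functionals $\tau,\tau',\rho$, with $\tau(1)>0$, such that as $t\to0$
\begin{align}
4\pi\Tr(Be^{-tL})&=\tau(B)t^{-1}+O(t^{\eta-1}),&& B\in\cB,\label{weyl}\\
4\pi\Tr(ae^{-tL})&=\tau(a)t^{-1}+\tau'(a)t^{-1/2}+\rho(a)+O(t^{\eta}),&& a\in\cA.\label{heat}
\end{align}
\end{enumerate}
\end{defn}

For a regular spectral triple $(\cA,\cH,D)$ in the sense of \cite{CM95}, condition (1) holds with $L=D^2$. In the even case one may restrict to either half of $\cH$. Then $\lap_h$ is the Laplacian of the inner twisting of \cite[\S1.1]{CM}.

By the closed graph theorem, $\delta$ and $\delta^2$ are continuous on $\cA$. By the Banach--Steinhaus theorem, the functionals and the remainder in \eqref{heat} are controlled by a continuous seminorm of $a$. Likewise, for $B=a\delta(b)a'\delta(b')$, the remainder in \eqref{weyl} is controlled by a product of continuous seminorms of the four entries.

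Replacing $L$ by $\lambda L$ divides $\tau$ by $\lambda$ and leaves $\rho$ unchanged. We normalize $\tau(1)=1$, and call $\kappa=\rho(1)$ the \emph{total curvature}.

\subsection{The Dirichlet form}

The state $\tau$ is a trace on $\cB$. Indeed, Lemma \ref{comm} below and the semigroup law show that $[B,e^{-tL}]$ has trace norm $O(t^{-1/2})$. Let $M\subset N$ be the von Neumann algebras generated by $\cA\subset\cB$ in the GNS representation, and write $\|\cdot\|_p$ for the norm of $L^p(N,\tau)$. We set
$$
\cE(a)=2\,\tau\big(\delta(a)^*\delta(a)\big).
$$
This form is unchanged when $L$ is rescaled.

For $h=h^*$ define a positive measure $\mu_h$ on the square of the spectrum of $h$ by
$$
\int\phi(x)\psi(y)\,d\mu_h=2\,\tau\big(\delta(h)^*\phi(h)\delta(h)\psi(h)\big).
$$
It is symmetric, because $\delta(h)^*=-\delta(h)$. The Leibniz rule gives
\begin{equation}\label{chain}
\cE(\phi(h))=\int\big|\phi[x,y]\big|^2d\mu_h,\qquad \phi[x,y]=\frac{\phi(x)-\phi(y)}{x-y},
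\end{equation}
for polynomials $\phi$, and hence for functions holomorphic near an interval containing the spectrum.

Let $f(x)=(1+e^{-x})^{-1}$ and $q_u=f(h-u)$. Then
\begin{equation}\label{layers}
\partial_uq_u=-(q_u-q_u^2),\qquad \int_\R(q_u-q_u^2)\,du=1,\qquad
h=\int_0^\infty q_u\,du-\int_{-\infty}^0(1-q_u)\,du .
\end{equation}
Put $X=f(x-u)$, $Y=f(y-u)$ and $s=x-y$. One has $\int(X-Y)du=s$ and $X-Y=(1-e^{-s})X(1-Y)$. Since
$$
(X-Y)^2=X(1-Y)+Y(1-X)-X(1-X)-Y(1-Y),
$$
it follows that
\begin{equation}\label{g}
\int_\R\big(f(x-u)-f(y-u)\big)^2du=g(x-y),\qquad g(s)=s\coth(s/2)-2 .
\end{equation}
Therefore
\begin{equation}\label{Q}
Q(h):=\int_\R\cE(q_u)\,du=\int\frac{g(x-y)}{(x-y)^2}\,d\mu_h .
\end{equation}
The function $g(s)/s^2$ is smooth, even and strictly positive. Also
\begin{equation}\label{gprime}
g'(s)=\frac{\sinh s-s}{\cosh s-1}\ge c\min(s,1),\qquad s\ge0 .
\end{equation}

\subsection{Noncommutative surfaces}

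The variational problem requires Sobolev inequalities. They play no role in \S\ref{zeta}.

\begin{defn}\label{surface}
A two-dimensional geometry is a \emph{noncommutative surface} if the following hold.
\begin{enumerate}
\item One has $\rho(a)=\tau(Ka)$ for some $K=K^*\in M$.
\item The derivation $\delta$ defines a closable operator from $L^2(M)$ to $L^2(N)$. The domain $H^1$ of its closure embeds compactly in $L^2(M)$, and continuously in $L^p(M)$ for all $p<\infty$.
\item There are constants $S$ and $C_S$ such that
\begin{equation}\label{lady}
\|a\|_4^4\le\|a\|_2^2\,\big(S\,\cE(a)+C_S\|a\|_2^2\big),\qquad a\in H^1 .
\end{equation}
\end{enumerate}
The surface is \emph{subcritical} if $S$ can be chosen with $4\kappa S<1$. This is automatic when $\kappa\le0$.
\end{defn}

Let $\cD$ be the space of bounded self-adjoint elements of $H^1$. Formula \eqref{chain} holds for $h\in\cD$ and all smooth $\phi$. To see this, take $\phi$ of compact support and self-adjoint $h_j\in\cA$ tending to $h$ in $H^1$. The unitaries $e^{i\xi h_j}$ converge in $L^2$, hence strongly. So the identity
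$$
\delta(e^{i\xi h_j})=i\int_0^\xi e^{ivh_j}\delta(h_j)e^{i(\xi-v)h_j}dv
$$
passes to the limit in $L^2(N)$, and it can be integrated against the Fourier transform of $\phi$.

The same argument shows that $h\mapsto\phi(h)$ is continuous on the self-adjoint part of $H^1$. Choose $\phi$ real and equal to the identity on the spectrum of $h$, and approximate $\phi(h_j)$ by polynomials in $h_j$. This shows that each $h\in\cD$ is the $H^1$-limit of a norm-bounded sequence of self-adjoint elements of $\cA$. By dominated convergence in $u$, the functional $Q$ is continuous along such sequences. By Fatou's lemma, it is lower semicontinuous on $\cD$ for $L^2$-convergence.

\subsection{Two classes of examples}\label{examples}

In both classes $L=\nabla^*\nabla+V\ge0$. Here $\nabla$ is an arbitrary unitary connection on a Hermitian module $E$, the algebra $\cA$ consists of the smooth endomorphisms of $E$, and $V=V^*\in\cA$.
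\begin{enumerate}
\item[(I)] $E$ is a vector bundle over a closed Riemannian surface with Gauss curvature $K_g$.
\item[(II)] $E$ is a finitely generated projective module over the smooth noncommutative torus $A^\infty_\theta$, with $\theta$ irrational and any translation invariant metric. We put $K_g=0$.
\end{enumerate}
Definition \ref{geom} holds by the usual pseudodifferential calculus; see \cite{Gi} for (I) and \cite{C,HLP} for (II). In case (II) one adds a complementary module, so that $L$ becomes a lower order perturbation of the flat Laplacian on a free module. The trace $\tau$ is the usual one, and $\delta(a)$ has principal symbol $-i\nabla_\xi a/|\xi|$. Thus
$$
\cE(a)=\|\nabla a\|_2^2,\qquad K=\tfrac13K_g-V .
$$

In case (II), $\cA$ is a corner of $M_n(A_\theta^\infty)$, and the derivations $\nabla_j$ of $\cA$ differ from the standard ones by smooth inner derivations. So in both cases we have the usual Sobolev scale $H^s$, with $\bigcap_sH^s=\cA$, and elliptic estimates for the operator $\cL=\nabla^*\nabla$ acting on $\cA$. Moreover $H^s\subset L^p$ when $2\le p\le\infty$ and $s>1-2/p$, and $H^k$ is an algebra for integers $k\ge2$. In case (I), \eqref{lady} is Ladyzhenskaya's inequality. In case (II) more is true.

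\begin{lem}\label{nobubble}
In case {\rm(II)}, inequality \eqref{lady} holds for every $S>0$, with a suitable $C_S$. Thus all these surfaces are subcritical.
\end{lem}

\begin{proof}
By taking matrix entries, it suffices to treat $A_\theta^\infty$ with its standard derivations and generators $U_1,U_2$. Let $a=\sum_{|k|\le R}a_k(U_1)U_2^k$, where the $a_k$ are trigonometric polynomials on $\R/\Z$ of degree at most $R$.

Fix an integer $n$. As $\theta$ is irrational, any $n$ consecutive multiples of $\theta$ are $d_n$-separated modulo $1$, for some $d_n>0$. Let $R\ge\max(n,1/d_n)$. The large sieve inequality \cite{MV} bounds the sum of $|a_k|^2$ over such points by $(2R+1+1/d_n)\|a_k\|_2^2\le4R\|a_k\|_2^2$. Hence, for any interval $J$ of $R$ integers,
$$
\sum_{j\in J}\sum_k|a_k(j\theta)|^2\le 8R^2n^{-1}\|a\|_2^2 .
$$
In the standard faithful representation on $\ell^2(\Z)$, the element $a$ is a band matrix with entries $a_k(j\theta)$. It is block tridiagonal with blocks of size $R$. Bounding each block by its Hilbert--Schmidt norm gives $\|a\|^2\le72R^2n^{-1}\|a\|_2^2$.

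Thus $\|a\|\le\ve_RR\|a\|_2$ with $\ve_R\to0$, and so $\|a\|_4\le(\ve_RR)^{1/2}\|a\|_2$. A dyadic decomposition of a general element now gives, for every $\ve>0$,
$$
\|a\|_4\le C_\ve\|a\|_2+\ve\sum_{j\ge0}2^{j/2}\min\big(\|a\|_2,2^{-j}\|\nabla a\|_2\big)
\le C_\ve\|a\|_2+C\ve\|a\|_2^{1/2}\|\nabla a\|_2^{1/2}.\qedhere
$$
\end{proof}

\section{Zeta functions and the conformal anomaly}\label{zeta}

In this section $(\cA,\cH,L)$ is any two-dimensional geometry. Fix $h=h^*\in\cA$ and put
$$
k=e^{h/2},\qquad W=e^{-h},\qquad \lap_h=kLk .
$$
Let $P$ and $\Pi$ be the projections onto $\Ker L$ and $\Ker\lap_h$. For $b\in\cA$ and $\Re s>1$ set $\zeta_h(b,s)=\Tr\big(b(\lap_h+\Pi)^{-s}\big)$. For $b=b^*$ and small $\ve$ we use the variation
\begin{equation}\label{var}
W_\ve=e^{-h_\ve}=k^{-1}(1+\ve b)k^{-1}.
\end{equation}

\subsection{The anomaly formula}

\begin{thm}\label{anomaly}
The functions $\zeta_h(b,s)$ extend meromorphically to $\Re s>-\eta/2$ and are regular at $0$. Define $\log\Det{}'\lap_h=-\partial_s\zeta_h(1,0)$, and define the curvature functional by $\cR_h(b)=4\pi\zeta_h(b,0)$. Then $\cR_h(1)=\kappa$, and
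\begin{align}
\log\Det{}'\lap_h&=\log\Det{}'L+\log\det(Pe^{-h}P)+\frac1{4\pi}\Big(\rho(h)-\frac12Q(h)\Big),\label{polyakov}\\
\cR_h(b)&=\frac d{d\ve}\Big|_{\ve=0}\Big(\frac12Q(h_\ve)-\rho(h_\ve)\Big),\qquad b=b^*.\label{curv}
\end{align}
\end{thm}

When $\Tr(be^{-t\lap_h})$ has an asymptotic expansion, $\cR_h(b)/4\pi$ is its constant term. The identity $\cR_h(1)=\kappa$ is the Gauss--Bonnet theorem.

The proof rests on the behavior of the defect in the Golden--Thompson inequality,
$$
G(t,V)=\Tr\big(e^{-tL}e^{-V}\big)-\Tr\big(e^{-tL-V}\big),\qquad V\in\cA .
$$
We state what is needed now and prove it in \S\ref{tech}.

\begin{prop}\label{defect}
Assume that $L$ is invertible. For $u>0$ and complex $\ve$ in a small disc, the limit $G_0(uW_\ve)=\lim_{t\to0}G(t,uW_\ve)$ exists. Uniformly in $\ve$ and in $t,u>0$,
\begin{equation}\label{Gbounds}
|G(t,uW_\ve)|\le Cu^2e^{-c(t+u)},\qquad |G(t,uW_\ve)-G_0(uW_\ve)|\le Ct^{\eta/2}ue^{-cu}.
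\end{equation}
For $V=uW_\ve$ with $\ve$ real,
\begin{equation}\label{G0}
G_0(V)=\frac1{8\pi}\int\!\!\int_0^1\alpha(1-\alpha)\,e^{-\alpha x-(1-\alpha)y}\,d\alpha\,d\mu_V(x,y).
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{anomaly}}

Suppose first that $L$ is invertible. For $m>0$ put
$$
X(m)=\int_0^\infty G(t,tmW)\frac{dt}t=\int_0^\infty G(u/m,uW)\frac{du}u .
$$
By \eqref{Gbounds}, $X(m)=O(m^2)$ as $m\to0$, and $X(m)=X_\infty+O(m^{-\eta/2})$ as $m\to\infty$. By \eqref{G0} and Feynman's parameter formula,
$$
8\pi X_\infty=\int\!\!\int_0^1\frac{\alpha(1-\alpha)\,d\alpha}{(\alpha x+(1-\alpha)y)^2}\,d\mu_W
=\int\!\!\int_0^\infty\frac{r\,dr}{(x+r)^2(y+r)^2}\,d\mu_W .
$$
By \eqref{chain} the last expression is $\int_0^\infty\cE\big(r(W+r)^{-1}\big)dr/r$. The substitution $r=e^{-u}$ turns $r(W+r)^{-1}$ into $q_u$. Hence $X_\infty=Q(h)/8\pi$.

Let $Le_i=\lambda_i^2e_i$ with $(e_i)$ an orthonormal basis, and let $\ell(x)=\log(1+x)-x$. Then
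\begin{equation}\label{Xell}
X(m)=\Tr\,\ell(m\lap_h^{-1})-\sum_i\big\langle\ell(m\lambda_i^{-2}W)e_i,e_i\big\rangle .
\end{equation}
Indeed, both sides vanish at $m=0$. Writing resolvents as Laplace transforms, one finds that both have derivative $\int_0^\infty\Tr\,W\big(e^{-t(L+mW)}-e^{-tmW}e^{-tL}\big)dt$.

For $1<s<2$ one has $\int_0^\infty\ell(mx)m^{-s-1}dm=\pi x^s/(s\sin\pi s)$. Since $\ell\le0$, we may integrate \eqref{Xell} term by term, and we obtain
\begin{equation}\label{mellin}
\zeta_h(1,s)=\Tr\big(e^{-sh}L^{-s}\big)+\frac{s\sin\pi s}\pi\int_0^\infty X(m)m^{-s-1}dm .
\end{equation}
The integral equals $X_\infty/s$ plus a function holomorphic for $-\eta/2<\Re s<2$. By \eqref{heat}, $a\mapsto\Tr(aL^{-s})$ continues to a meromorphic family of continuous functionals on $\cA$, with value $\rho/4\pi$ at $s=0$. Thus \eqref{mellin} continues $\zeta_h(1,s)$, and
$$
\zeta_h(1,s)=\zeta_0(1,s)+\frac s{4\pi}\Big(\frac12Q(h)-\rho(h)\Big)+O(s^2).
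$$
This gives $\cR_h(1)=\kappa$ and \eqref{polyakov}.

Now replace $W$ by $W_\ve$. Since \eqref{Gbounds} is uniform, the continued right side of \eqref{mellin} is jointly holomorphic in $(\ve,s)$ away from $s=\frac12,1$. For real $\ve$ and $1<s<2$, the left side is $\Tr(L^{-1/2}W_\ve L^{-1/2})^s$. Its derivative at $\ve=0$ is $s\,\zeta_h(b,s)$. The derivative of the right side vanishes at $s=0$, because $\zeta_{h_\ve}(1,0)$ is constant. Division by $s$ gives the continuation of $\zeta_h(b,s)$ and formula \eqref{curv}.

In general, we apply the above to $L+P$. Its square root is $\Lambda+P$, and it satisfies Definition \ref{geom} with the same $\tau$, $\rho$ and $\cE$. The invertible operators $T=k(L+P)k$ and $T'=\lap_h+\Pi$ differ by an operator of finite rank. So $e^{-tT}-e^{-tT'}$ has trace norm at most $Cte^{-ct}$. It follows that $\Tr\,b(T^{-s}-T'^{-s})$ is holomorphic for $\Re s>-1$ and vanishes at $0$, and that $\Det T/\Det T'$ is the Fredholm determinant of $TT'^{-1}$. With $d=\dim\Ker L$, this determinant is
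$$
\lim_{m\to0}m^d\det\big((T+m)(\lap_h+m)^{-1}\big)=\lim_{m\to0}m^d\det\big(1+P(L+mW)^{-1}P\big).
$$
Finally $m(L+mW)^{-1}\to k\Pi k=P(PWP)^{-1}P$. So the limit is $\det(PWP)^{-1}$, which accounts for the remaining term of \eqref{polyakov}. \qed

\begin{rem}
The Bernoulli function of \cite{CM} is $\tilde K_0(s)=4g(s)/s^2$. For the flat noncommutative torus $\rho=0$, and \eqref{polyakov} with \eqref{Q} is their determinant formula. On a commutative surface $\mu_h$ lives on the diagonal, so $Q=\cE/6$ and \eqref{polyakov} is Polyakov's formula.
\end{rem}

\section{Log-determinant functional and uniformization}

\subsection{Stability}

From now on $(\cA,\cH,L)$ is a noncommutative surface. For $h\in\cD$ we define
\begin{equation}\label{F}
F(h)=\frac12Q(h)-\tau(Kh)-\kappa\log\tau(e^{-h}).
\end{equation}
This functional is unchanged when a scalar is added to $h$. Suppose that $h\in\cA$ has unit area, $\tau(e^{-h})=1$. Then, by \eqref{polyakov} and up to an additive constant,
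$$
F(h)=-4\pi\log\frac{\Det{}'\lap_h}{\det(Pe^{-h}P)} .
$$
So $F$ extends the functional of \cite{OPS} and \cite[\S4.1]{CM}. The variations \eqref{var} realize all self-adjoint tangent directions. By \eqref{curv}, an element $h\in\cA$ is therefore critical for $F$ exactly when
\begin{equation}\label{constant}
\cR_h(b)=\kappa\,\frac{\tau(be^{-h})}{\tau(e^{-h})}\qquad\text{for all }b\in\cA .
\end{equation}
This says that curvature is proportional to area. We then say that $\lap_h$ has \emph{constant modular curvature}.

For $a\in\cD$ put
$$
\sigma(a)=\tfrac12\cE(a)-\tau(Ka).
$$

\begin{defn}
The surface is \emph{stable} if $\sigma(q)>0$ for every projection $q\in\cD$ other than $0$ and $1$.
\end{defn}

\begin{thm}\label{main}
For a subcritical noncommutative surface the following are equivalent.
\begin{enumerate}
\item[(a)] The surface is stable.
\item[(b)] $F$ is proper: $F(h)\ge c\big(Q(h)+\|h-\tau(h)\|_1\big)-C$ for all $h\in\cD$.
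\item[(c)] $F$ attains its infimum on $\cD$, and this remains true when $K$ is replaced by any sufficiently norm-close self-adjoint element of $M$ with the same trace.
\end{enumerate}
If $\sigma(q)<0$ for some projection $q\ne0,1$, then $F$ is unbounded below, already on the self-adjoint elements of $\cA$.
\end{thm}

\begin{cor}[Uniformization]\label{unif}
Let $L$ be of class {\rm(II)}, or of class {\rm(I)} with $\kappa\le0$. If $L$ is stable, there is a smooth dilaton $h\in\cA$ which minimizes $F$, and $\lap_h$ has constant modular curvature.
\end{cor}

The corollary follows from Theorem \ref{main}, Lemma \ref{nobubble} and Theorem \ref{smooth} below.

\subsection{Properness}

We split the line of levels $u$ into three intervals. On the outer two, $q_u$ is close in trace to $1$ or to $0$, and the Sobolev inequalities apply. On the middle one, $q_u$ is close to a nontrivial projection for most $u$, and stability applies. Write $Q_+(h)=\int_0^\infty\cE(q_u)du$.

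\begin{lem}\label{tail}
For every $\ve>0$ there is $\gamma\in(0,\frac12)$ such that each $h\in\cD$ with $\tau(f(h))\le\gamma$ satisfies
\begin{align}
\int_0^\infty\tau(q_u)\,du&\le\ve\,Q_+(h)+1,\label{tail1}\\
\tau(e^{\beta h})&\le13\,e^{2SQ_+(h)},\qquad 1\le\beta\le\tfrac43 .\label{tail2}
\end{align}
\end{lem}

\begin{proof}
Compactness of $H^1\subset L^2$ gives $\|a\|_2^2\le\frac\ve2\cE(a)+C_\ve\|a\|_1^2$. Choose $\gamma<\frac12$ with $\gamma C_\ve\le\frac12$ and $\gamma C_S\le\frac1{24}$.

Let $m_j(u)=\tau(q_u^j)$, so that $0<m_j\le\gamma$ for $u\ge0$. By \eqref{layers},
$$
m_1=-m_1'+m_2\le-m_1'+\tfrac\ve2\cE(q_u)+\tfrac12m_1 .
$$
Integration gives \eqref{tail1}.

By H\"older's inequality, \eqref{lady} and $\sqrt x\le\frac14+x$,
$$
m_3\le m_2\big(S\cE(q_u)+C_Sm_2\big)^{1/2}\le m_2\big(\tfrac7{24}+S\cE(q_u)\big).
$$
Since $m_2'=-2m_2+2m_3$, we get $(\log m_2)'\le-\frac{17}{12}+2S\cE(q_u)$. So $m_2(u)\le e^{-17u/12+2SQ_+(h)}$ for $u\ge0$. Finally,
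$$
\int_\R e^{\beta u}m_2(u)\,du=\Gamma(\beta)\Gamma(2-\beta)\,\tau(e^{\beta h})\ge\tau(e^{\beta h}).
$$
The negative half-line contributes at most $1$, and the positive one at most $12e^{2SQ_+(h)}$.
\end{proof}

\begin{lem}\label{middle}
Assume stability and let $\gamma\in(0,\frac12)$. There is $\ve_1\in(0,\frac12]$ such that $\sigma(a)\ge\ve_1(1+\cE(a))$ for every $a\in\cD$ with
$$
0\le a\le1,\qquad\gamma\le\tau(a)\le1-\gamma,\qquad\tau(a-a^2)\le\ve_1 .
$$
\end{lem}

\begin{proof}
Otherwise take counterexamples $a_j$ with $\ve_1=1/j$. Their energies are bounded, since $|\tau(Ka_j)|\le\|K\|$. A subsequence converges in $L^2$ to some $q\in\cD$ with $0\le q\le1$ and $\tau(q-q^2)=0$. So $q$ is a projection with trace in $[\gamma,1-\gamma]$. Lower semicontinuity gives $\sigma(q)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Let $\kappa_+=\max(\kappa,0)$. By subcriticality we can choose $\ve$ with
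$$
c_0:=\tfrac12-\ve\|K\|-2\kappa_+S>0 .
$$
Take $\gamma$ from Lemma \ref{tail}. By adding a scalar to $h$, arrange that
\begin{equation}\label{normal}
\tau(1-q_0)=\gamma,
\end{equation}
and define $u_1>0$ by $\tau(q_{u_1})=\gamma$. Lemma \ref{tail} applies to $h-u_1$. It also applies to $-h$, because $f(-h-u)=1-q_{-u}$. By \eqref{layers}, $F(h)=I_-+I_0+I_+$, where
\begin{gather*}
I_0=\int_0^{u_1}\sigma(q_u)\,du,\qquad I_+=\int_{u_1}^\infty\sigma(q_u)\,du,\\
I_-=\int_{-\infty}^0\Big(\tfrac12\cE(q_u)+\tau\big(K(1-q_u)\big)\Big)du-\kappa\log\tau(e^{-h}).
\end{gather*}

By \eqref{tail1}, $I_+\ge c_0\int_{u_1}^\infty\cE(q_u)du-C$. In the same way $I_-\ge c_0\int_{-\infty}^0\cE(q_u)du-C$. Here the logarithm is handled by \eqref{tail2} if $\kappa>0$. If $\kappa\le0$ we use instead $e^{-h}\ge1-q_0$, which gives $\tau(e^{-h})\ge\gamma$.

By \eqref{layers}, the set of $u$ with $\tau(q_u-q_u^2)>\ve_1$ has measure at most $1/\ve_1$. On this set $\sigma(q_u)\ge\frac12\cE(q_u)-\|K\|$. On the rest of $[0,u_1]$, Lemma \ref{middle} applies. Hence $I_0\ge\ve_1\int_0^{u_1}(1+\cE(q_u))du-C$. Altogether,
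\begin{equation}\label{proper}
F(h)\ge c\,\big(Q(h)+u_1\big)-C .
\end{equation}
Finally, \eqref{layers} and \eqref{tail1} give $\|h\|_1\le u_1+\ve Q(h)+2$. This proves (b).
\end{proof}

\subsection{Existence of a bounded minimizer}

\begin{prop}\label{exist}
On a stable subcritical surface, $F$ attains its infimum on $\cD$.
\end{prop}

\begin{proof}
Let $\cD_R$ consist of the $h\in\cD$ whose spectrum has diameter at most $R$. On $\cD_R$ we have $\cE\le C_RQ$ by \eqref{Q}. After translation into $0\le h\le R$, a minimizing sequence is therefore precompact in $L^2$. By lower semicontinuity, $F$ has a minimizer $h$ on $\cD_R$. We shall bound its spectral diameter independently of $R$. The minimum over $\cD_R$ is then independent of $R$ for large $R$, which proves the proposition.

Normalize $h$ by \eqref{normal}. Since $F(h)\le F(0)=0$, inequality \eqref{proper} bounds $Q(h)$ and $u_1$. Applying \eqref{tail2} to $h-u_1$ and to $-h$, we get
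\begin{equation}\label{start}
\|e^{h}\|_{4/3}+\|e^{-h}\|_{4/3}\le C,\qquad\tau(e^{-h})\ge\gamma .
\end{equation}
Here and below the constants do not depend on $R$.

Let $\psi$ be smooth and increasing. For small $t>0$, the element $h-t\psi(h)$ lies in $\cD_R$. By \eqref{chain} and \eqref{g}, for any smooth real $\phi$,
\begin{equation}\label{Qphi}
Q(\phi(h))=\int\frac{g(\phi(x)-\phi(y))}{(x-y)^2}\,d\mu_h .
\end{equation}
The derivative of $F(h-t\psi(h))$ at $t=0$ is nonnegative. Together with \eqref{start} this gives
\begin{equation}\label{test}
\frac12\int\frac{g'(x-y)\,(\psi(x)-\psi(y))}{(x-y)^2}\,d\mu_h
\le\tau(K\psi(h))-\kappa\frac{\tau(e^{-h}\psi(h))}{\tau(e^{-h})}\le C\|\psi(h)\|_4 .
\end{equation}

We now run Moser's iteration. Take $\psi(x)=\pm e^{\pm\beta x}$ with $\beta\ge\frac13$, and put $a=e^{\pm\beta h/2}$. For $s=x-y\ge0$, inequality \eqref{gprime} yields
$$
\big(e^{\pm\beta x/2}-e^{\pm\beta y/2}\big)^2=\tanh(\beta s/4)\,\big(\psi(x)-\psi(y)\big)\le C\beta\,g'(s)\big(\psi(x)-\psi(y)\big).
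$$
So \eqref{chain} and \eqref{test} give $\cE(a)\le C\beta\|a\|_8^2$. The embedding $H^1\subset L^{16}$ then gives $\|a\|_{16}^2\le C\beta\|a\|_8^2$, that is,
$$
\|e^{\pm h}\|_{8\beta}\le(C\beta)^{1/\beta}\,\|e^{\pm h}\|_{4\beta}.
$$
Iterate with $\beta=2^j/3$, $j\ge0$. The product of the constants converges, so \eqref{start} bounds $\|e^{h}\|$ and $\|e^{-h}\|$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $q\in\cD$ be a projection other than $0$ and $1$. Then $f(sq-u)=f(-u)+\big(f(s-u)-f(-u)\big)q$, so $Q(sq)=g(s)\cE(q)$. Hence
\begin{equation}\label{ray}
F(sq)=s\,\sigma(q)+O(1),\qquad s\to+\infty .
\end{equation}
This shows that (b) implies (a). It also gives the last assertion, since elements of $\cD$ can be approximated from $\cA$ with convergence of $F$.

The preceding arguments use nothing about $K$ except that it is bounded, self-adjoint and of trace $\kappa$. If $K'$ is another such element, then $|\tau((K'-K)h)|\le\|K'-K\|\,\|h-\tau(h)\|_1$. So (b), and with it (a), persists for $K'$ close to $K$. Proposition \ref{exist} now gives (c).

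Conversely, suppose that $\sigma(q)\le0$ for some $q\ne0,1$. Replacing $K$ by $K+t(q-\tau(q))$ makes $\sigma(q)$ negative for every $t>0$. By \eqref{ray}, (c) fails.
\end{proof}

\subsection{Gradient and smoothness}

In this subsection the surface is of class (I) or (II). Let $Dq_u$ and $D^2q_u$ be the first two differentials of $h\mapsto f(h-u)$. For smooth $h$, in an orthonormal frame,
$$
\cL q_u=Dq_u[\cL h]-\sum_jD^2q_u[\nabla_jh,\nabla_jh].
$$
The operator $Dq_u$ is self-adjoint on $L^2(M)$. It acts by the divided difference of $f(\cdot-u)$, evaluated at left and right multiplication by $h$. By \eqref{g},
$$
\cG_h:=\int_\R(Dq_u)^2du=\frac{g(\ad h)}{(\ad h)^2}.
$$
Since $\frac12Q$ has $L^2$-gradient $\int Dq_u[\cL q_u]du$, the gradient of $F$ is
\begin{equation}\label{grad}
\cG_h(\cL h)-\Gamma_h-K+\kappa\frac{e^{-h}}{\tau(e^{-h})},\qquad
\Gamma_h=\sum_j\int_\R Dq_u\big[D^2q_u[\nabla_jh,\nabla_jh]\big]du .
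\end{equation}

Suppose that $\|h\|\le R$. Then $\cG_h\ge c_R>0$. On a fixed interval, all derivatives of positive order of $f(\cdot-u)$ are $O(e^{-|u|})$. We subtract $f(-u)$, cut off outside $[-R,R]$ and take Fourier transforms. This writes $\Gamma_h$ as an integral of products of two factors $\nabla_jh$ and several unitaries $e^{i\xi h}$. The measure depends only on $R$ and has finite moments of all orders. In particular $\|\Gamma_h\|_2\le C_R\|\nabla h\|_4^2$. Likewise $\cG_h^{-1}$ is an integral of conjugations by $e^{i\xi h}$ against a Schwartz function.

\begin{thm}\label{smooth}
For the classes {\rm(I)} and {\rm(II)}, every minimizer $h\in\cD$ of $F$ belongs to $\cA$.
\end{thm}

\begin{proof}
The form $\cE$ is a Dirichlet form, so $e^{-t\cL}$ is contractive in the operator norm \cite{DL,CS}. Thus $h_t=e^{-t\cL}h$ is smooth for $t>0$, satisfies $\|h_t\|\le\|h\|$, and tends to $h$ in $H^1$. By \eqref{grad},
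$$
\frac d{dt}F(h_t)\le-c\|\cL h_t\|_2^2+C\|\nabla h_t\|_4^4+C .
$$
Write $h=h'+h''$, with $h'$ smooth and $\|h''\|_{H^1}\le\ve$. Apply Ladyzhenskaya's inequality and the elliptic estimate to $\nabla e^{-t\cL}h''$. This gives
$$
\|\nabla h_t\|_4^4\le C\ve^2\|\cL h_t\|_2^2+C_\ve,\qquad 0<t\le1 .
$$
For small $\ve$, minimality therefore yields
$$
0\le F(h_t)-F(h)\le-\frac c2\int_0^t\|\cL h_s\|_2^2\,ds+Ct .
$$
As $\|\cL h_s\|_2$ decreases with $s$, it stays bounded as $s\to0$. Hence $h\in H^2$.

The gradient \eqref{grad} now makes sense in $L^2$, and it vanishes. So $\cL h=Y$, where
$$
Y=\cG_h^{-1}\big(\Gamma_h+K-\kappa e^{-h}/\tau(e^{-h})\big).
$$
Since $\nabla h\in L^4$ and $\nabla^2h\in L^2$, the integral representations above give $\nabla Y\in L^{4/3}\subset H^{-3/4}$. Hence $Y\in H^{1/4}$ and $h\in H^{9/4}$, so $\nabla h$ is bounded. Then $Y\in H^1$ and $h\in H^3$. If $h\in H^k$ with $k\ge3$, then $Y$ lies in the algebra $H^{k-1}$, so $h\in H^{k+1}$. By induction $h\in\cA$.
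\end{proof}

When the background curvature is constant and nonpositive, all solutions can be listed. The next statement holds on every noncommutative surface and contains the extremal property of \cite[Theorem 4.6]{CM}.

\begin{prop}
Suppose that $K=\kappa\le0$, and that $\cE$ vanishes only on scalars. Then $F\ge0$, and the only critical points of $F$ in $\cD$ are the scalars.
\end{prop}

\begin{proof}
Here $F(h)=\frac12Q(h)+|\kappa|\big(\tau(h)+\log\tau(e^{-h})\big)$. Along the ray $sh$, $s\ge0$, the second term is convex and vanishes to second order at $0$, so it is nondecreasing. By \eqref{Qphi} and \eqref{gprime}, the first term has positive derivative at $s=1$ unless $\mu_h=0$.
\end{proof}

\section{Further remarks}

\subsection{Stable and unstable examples}

Suppose that $\cE$ vanishes only on scalars, and let $\lambda>0$ be its spectral gap. If $K\le0$, the surface is clearly stable. It is also stable if $\kappa\le0$ and $\|K-\kappa\|<\lambda/4$, because
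$$
\cE(q)\ge\lambda\,\tau(q)(1-\tau(q)),\qquad\tau(Kq)\le2\|K-\kappa\|\,\tau(q)(1-\tau(q)).
$$
Neither criterion requires $K$ to be central. For the scalar Laplacian on a connected surface there is no projection to test, and Corollary \ref{unif} is the classical uniformization theorem in nonpositive Euler characteristic.

Next let $L=T^*T$, with $T=\nabla_1+i\nabla_2$, on a module $E$ of class (II). Then $K=i[\nabla_1,\nabla_2]$. For a smooth projection $q$, the degree of $qE$ is given by the Chern--Weil formula
$$
2\pi\deg(qE)=\tau(Kq)+i\tau\big(q[\nabla_1q,\nabla_2q]\big).
$$
Put $\beta_j=(1-q)\nabla_jq$, so that $\nabla_jq=\beta_j+\beta_j^*$. Then $\frac12\cE(q)=\|\beta_1\|_2^2+\|\beta_2\|_2^2$ and $q[\nabla_1q,\nabla_2q]=\beta_1^*\beta_2-\beta_2^*\beta_1$. Therefore
$$
\sigma(q)=\|\beta_1+i\beta_2\|_2^2-2\pi\deg(qE).
$$
The first term vanishes exactly when $qE$ is a holomorphic submodule. So stability forces every nontrivial holomorphic submodule $qE$ to have negative degree. When $\deg E=0$, this is slope stability.

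For an unstable example take $E=A_\theta^\infty$ and a Powers--Rieffel projection $q$, whose degree is $\pm1$ \cite{C}. Use the direct sum of the Grassmann connections on $qE$ and $(1-q)E$. One of the two projections has $\sigma=-2\pi$. Thus a change of connection on the trivial module can make $F$ unbounded below.

Finally, take two copies of the Laplacian of the round sphere, with $\cA$ the smooth $2\times2$ matrix functions. Every projection of rank one has $\rho(q)=4\pi/3$. Choose a nonconstant one with $\cE(q)<8\pi/3$, so that $\sigma(q)<0$. Along $h=sq$ with $s\to+\infty$, the area has a positive limit. The matrix $Pe^{-h}P$ tends to the average of $1-q$, which is invertible because $q$ is nonconstant. By \eqref{polyakov}, $\Det{}'\lap_h\to\infty$. So the extremal theorem of \cite{OPS} on the sphere fails for matrix-valued Weyl factors.

\subsection{The skew term}

In this subsection we use the notation of \cite{CM}. Thus $\delta_1,\delta_2$ are the basic derivations of $A_\theta^\infty$, the number $\tau_2$ is the imaginary part of the modulus, and $\nabla_j$ denotes $-\ad h$ acting on the $j$th factor of a product. By \cite[Theorem 3.2]{CM}, the curvature on $(0,1)$-forms contains the term $S(\nabla_1,\nabla_2)\big(\square_\Im(h/2)\big)$. Here $\square_\Im(a)=i\tau_2[\delta_1(a),\delta_2(a)]$ and
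$$
S(s,t)=\frac{s+t-t\cosh s-s\cosh t-\sinh s-\sinh t+\sinh(s+t)}{st\,\sinh\frac s2\,\sinh\frac t2\,\sinh\frac{s+t}2}.
$$
For a projection $q$, the commutator $[\delta_1(q),\delta_2(q)]$ is, up to sign, the curvature of the sum of the Grassmann connections of $q$ and $1-q$. The skew term is the same expression, evaluated on the smoothed projections $q_u=f(h-u)$ and integrated over all levels.

\begin{prop}\label{skew}
One has
$$
S(\nabla_1,\nabla_2)\big(\square_\Im(h/2)\big)=i\tau_2\int_\R\big[\delta_1(q_u),\delta_2(q_u)\big]\,du .
$$
\end{prop}

\begin{proof}
Put $f_u=f(\cdot-u)$, $s=y-x$ and $t=z-y$. By the chain rule, $\int\delta_i(q_u)\delta_j(q_u)du$ is obtained from $\delta_i(h)\delta_j(h)$ by applying the kernel
$$
\int_\R f_u[x,y]\,f_u[y,z]\,du=\frac{g(s+t)-g(s)-g(t)}{2st}.
$$
Here $x,y,z$ stand for $h$ acting on the left, in the middle and on the right, and the equality follows from \eqref{g} by polarization. Multiplying the numerator by $2\sinh\frac s2\sinh\frac t2\sinh\frac{s+t}2$ gives
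$$
-s(\cosh t-1)-t(\cosh s-1)+\sinh(s+t)-\sinh s-\sinh t,
$$
which is the numerator of $S$. So the kernel equals $S(s,t)/4$.
\end{proof}

The positivity of $S$, observed in \cite{CM}, now follows from the monotonicity of $f$.

\section{Commutator calculations}\label{tech}

It remains to prove Proposition \ref{defect}. We assume that $L$ is invertible, put $P_t=e^{-tL}$, and write $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm on $\cH$. By \eqref{weyl}, $\Tr P_t\le Ct^{-1}e^{-2ct}$ for all $t>0$.

\subsection{Commutators with the heat semigroup}

Dimension two enters through the second estimate below: commutators with $P_t$ are bounded in Hilbert--Schmidt norm, uniformly in $t$.

\begin{lem}\label{comm}
For $a\in\cB$ and $t>0$,
\begin{gather*}
\|[a,P_t]\|\le C\sqrt t\,\|\delta(a)\|,\qquad\|[a,P_t]\|_{\rm HS}\le Ce^{-ct}\|\delta(a)\|,\\
\|[a,t\Lambda P_t]\|_{\rm HS}\le C\sqrt t\,\|\delta(a)\| .
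\end{gather*}
For $a\in\cA$, the operator $[a,P_t]$ differs from each of $2t\Lambda P_t\,\delta(a)$ and $2t\,\delta(a)\Lambda P_t$ by at most $C\sqrt t\,\|\delta^2(a)\|$ in Hilbert--Schmidt norm. For $t\le1$ these estimates do not require $L$ to be invertible.
\end{lem}

\begin{proof}
The first estimate follows from $\|[a,e^{i\xi\Lambda}]\|\le|\xi|\,\|\delta(a)\|$ by Fourier inversion.

For the others, use an eigenbasis $\Lambda e_i=\lambda_ie_i$, in which $\delta(a)_{ij}=(\lambda_i-\lambda_j)a_{ij}$. Every bounded operator $B$ satisfies
$$
\sum_{i,j}e^{-t\min(\lambda_i,\lambda_j)^2}|B_{ij}|^2\le2\|B\|^2\,\Tr P_t .
$$
Put $p(\lambda)=e^{-t\lambda^2}$. Then $|p'|\le C\sqrt t\,e^{-t\lambda^2/2}$, while $|p''|$ and $|(t\lambda p)'|$ are at most $Cte^{-t\lambda^2/2}$. Since $[a,P_t]_{ij}=(p(\lambda_j)-p(\lambda_i))a_{ij}$, the mean value theorem and the displayed bound with $B=\delta(a)$ give the second estimate. The third follows in the same way. Taylor's formula at $\lambda_i$ or at $\lambda_j$, with $B=\delta^2(a)$, gives the assertion for $a\in\cA$.
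\end{proof}

\begin{lem}\label{two}
Let $a,b,a',b'\in\cA$, and let $r,v,s\ge0$ with $r+v+s=1$. For $t\le1$,
$$
\Tr\big(a\,[b,P_{rt}]\,a'P_{vt}\,[b',P_{st}]\big)=\frac{rs}\pi\,\tau\big(a\,\delta(b)\,a'\delta(b')\big)+O(t^{\eta/2}).
$$
The error is uniform in $r,v,s$, and is controlled by a product of continuous seminorms of $a,b,a',b'$.
\end{lem}

\begin{proof}
Replace $[b,P_{rt}]$ by $2rt\,\delta(b)\Lambda P_{rt}$, and $[b',P_{st}]$ by $2st\Lambda P_{st}\,\delta(b')$. Then commute $rt\Lambda P_{rt}$ past $a'$. By Lemma \ref{comm} and the bound $\|t\Lambda P_t\|_{\rm HS}\le C$, each step changes the trace by $O(\sqrt t)$. We are left with
$$
4rs\,t^2\Tr(BLP_t),\qquad B=\delta(b')\,a\,\delta(b)\,a' .
$$
The function $w(t)=4\pi\Tr(BP_t)-\tau(B)/t$ is $O(t^{\eta-1})$, and $w''(t)=O(t^{-3})$. A difference quotient with step $t^{1+\eta/2}$ gives $w'(t)=O(t^{\eta/2-2})$. This says that $4\pi t^2\Tr(BLP_t)=\tau(B)+O(t^{\eta/2})$. The control by seminorms again follows from the Banach--Steinhaus theorem.
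\end{proof}

\subsection{Proof of Proposition \ref{defect}}

Let $V=uW_\ve$ and $E(v)=e^{-v(tL+V)}$. Duhamel's formula gives
\begin{align}
P_te^{-V}-E(1)&=\int_0^1E(1-s)\,[V,P_{st}]\,e^{-sV}ds,\label{duh1}\\
E(v)&=e^{-vV}P_{vt}+\int_0^ve^{-rV}[V,P_{rt}]\,E(v-r)\,dr .\label{duh2}
\end{align}
Insert \eqref{duh2} into \eqref{duh1} and take the trace. The term with one commutator is $\int_0^1J(s)ds$, where $J(s)=\Tr\big(e^{-V}P_{(1-s)t}[V,P_{st}]\big)$. By cyclicity of the trace,
$$
J(s)+J(1-s)=\Tr\big([e^{-V},P_{(1-s)t}]\,[V,P_{st}]\big).
$$
We obtain an exact formula in which every term contains two commutators:
\begin{multline}\label{exact}
G(t,V)=\frac12\int_0^1\Tr\big([e^{-V},P_{(1-s)t}]\,[V,P_{st}]\big)ds\\
+\iint_{r,s\ge0,\ r+s\le1}\Tr\big(e^{-(r+s)V}[V,P_{rt}]\,E(1-r-s)\,[V,P_{st}]\big)dr\,ds .
\end{multline}

For small $\ve$, the real part of $W_\ve$ has a positive lower bound. So $\|e^{-vV}\|\le e^{-cvu}$, $\|E(v)\|\le e^{-cv(t+u)}$ and $\|\delta(e^{-V})\|\le Cue^{-cu}$. With Lemma \ref{comm}, formula \eqref{exact} gives the first bound in \eqref{Gbounds}.

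By Cauchy's formula on a fixed contour in the right half-plane, every continuous seminorm of $e^{-vV}$ is $O(e^{-cvu})$. Let $t\le1$. By \eqref{duh2} and Lemma \ref{comm},
$$
\|E(v)-e^{-vV}P_{vt}\|\le C\sqrt t\,ue^{-cvu}.
$$
We may thus replace $E(v)$ by $e^{-vV}P_{vt}$ in \eqref{exact} and apply Lemma \ref{two} to both terms. After decreasing $c$, the total error is $O(t^{\eta/2}ue^{-cu})$. Since $\int_0^\alpha r(\alpha-r)dr=\alpha^3/6$, the limit is
$$
G_0(V)=\frac1{12\pi}\tau\big(\delta(e^{-V})\delta(V)\big)
+\frac1{6\pi}\int_0^1\alpha^3\,\tau\big(e^{-\alpha V}\delta(V)e^{-(1-\alpha)V}\delta(V)\big)d\alpha .
$$
This proves the second bound in \eqref{Gbounds} for $t\le1$. For $t\ge1$ it follows from the first.

Finally let $V$ be self-adjoint. We have $\delta(V)^*=-\delta(V)$ and
$$
\delta(e^{-V})=-\int_0^1e^{-\alpha V}\delta(V)e^{-(1-\alpha)V}d\alpha .
$$
By the definition of $\mu_V$,
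$$
G_0(V)=\frac1{24\pi}\int\!\!\int_0^1(1-2\alpha^3)\,e^{-\alpha x-(1-\alpha)y}\,d\alpha\,d\mu_V .
$$
As $\mu_V$ is symmetric, we may replace $1-2\alpha^3$ by $1-\alpha^3-(1-\alpha)^3=3\alpha(1-\alpha)$. This is \eqref{G0}. \qed

\end{document}
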